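\documentclass[3p,final]{elsarticle}
\biboptions{sort&compress}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\dd{\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\Id{\mathrm{Id}}
\newcommand\eps{\varepsilon}
\newcommand\Sf{s_{\mathrm{f}}}
\newcommand\Si{s_{\mathrm{i}}}
\newcommand\Sarr{s_{\uparrow}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator\tr{tr}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{remark} \newtheorem{remark}{Remark}}

\begin{document}

\begin{frontmatter}
\title{Inchworm method for open quantum systems\\
beyond absolute convergence of the Dyson series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Lu and Yang justified the inchworm expansion and its integro-differential
equation under the assumption that the Dyson series converges absolutely. We
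remove this assumption for bounded systems in a thermal harmonic bath. The
expansion converges at all times and couplings, uniformly in the frequency
cutoff, as soon as $\tau B(\tau)$ is locally integrable, where $B$ is the bath
correlation function. For spectral densities $J$ that are regular at infinity,
this gives the optimal range $\int^\infty J(\omega)\omega^{-2}\,\dd\omega<\infty$.
An example shows that regularity cannot be omitted. For $J(\omega)\sim\omega^p$,
the equation truncated at $n$ bath lines has a limit without cutoff if
$p<n/(n+1)$, and this threshold is sharp.
\end{abstract}

\begin{keyword}
inchworm method \sep open quantum system \sep diagrammatic methods \sep
spin-boson model \sep renormalization
\end{keyword}
\end{frontmatter}

\section{Introduction}

A small quantum system coupled to harmonic oscillators is the basic model of
quantum dissipation \cite{Leggett}. After the oscillators are integrated out,
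its evolution is a Dyson series of Wick pairings, each weighted by values of the
bath correlation function $B$. The inchworm method of Cohen, Gull, Reichman and
Millis \cite{Cohen}, adapted to the spin-boson model in \cite{Chen}, regroups
this series so that a propagator over a long interval is expanded in propagators
over shorter ones. Cai, Lu and Yang \cite[Theorems 1 and 2]{CLY} proved that the
regrouping is exact, and derived from it an integro-differential equation. Both
theorems assume that the Dyson series is absolutely convergent.

This assumption restricts the high frequencies of the bath. It requires $B$ to
be integrable at the origin, whereas a spectral density $J(\omega)\sim\omega^p$
produces a singularity $|\tau|^{-1-p}$. All exponents $p\geq0$ are therefore
excluded unless a cutoff is imposed, and the bounds then deteriorate as the
cutoff frequency grows. To our knowledge, the later analysis of the method has
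not lifted this restriction. The error estimates of \cite{CLY2} concern a fixed
truncation and bounded $B$. Related estimates for the Dyson series are given for
bounded $B$ by Liu and Lu \cite{LiuLu}, and in terms of $L^1$ norms by Huang,
Zhu, Park and Lin \cite{Huang}.

The dynamics itself exists for many more baths. Dam and M{\o}ller \cite{DM}, and
in greater generality Hinrichs, Lampart and Valent\'in Mart\'in \cite{HLV},
showed that the spin-boson Hamiltonian has a limit without cutoff, after an
energy shift, exactly when $\int^\infty J(\omega)\omega^{-2}\,\dd\omega<\infty$.
These are statements about operators and do not control diagrammatic expansions.
It is natural to ask whether the inchworm expansion is valid in this whole range.

In this paper, we prove that it is valid whenever $\tau B(\tau)$ is locally
integrable. For spectral densities that are regular at infinity, this is the
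whole range. For general spectral measures the answer is negative, because the
first-order term can diverge although the dynamics exists. We also extend the
integro-differential equation. For $0<p<1$, its truncation at $n$ bath lines has
error at most $(C/n^{1-p})^n$, uniformly in the cutoff, provided that
$p<n/(n+1)$. For larger $p$ the truncated solution may have no limit.

The main difficulty is that a bath line joining the two branches of the Keldysh
contour is singular whenever its ends have the same physical time. Thus even the
inchworm integrals are not absolutely convergent. We attach a counterterm to
every diagram, prove that the renormalized diagrams are summable, and then show
that all counterterms beyond the energy shift cancel. Subtraction diagram by
diagram is a classical idea of renormalization theory. The tree bounds we use
are standard in cluster expansions; see \cite{Abdesselam,DK} for the spin-boson
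model. Similar singular integrals occur for fractional Brownian motion with
Hurst index $(1-p)/2$, where Cass and Ferrucci \cite{CF} treat individual
pairings for $p<1/2$. We reach all $p<1$ because the high frequencies of a
thermal bath have only one sign, a mechanism that also underlies the analytic
iterated integrals of Unterberger \cite{Unterberger}.

Section \ref{sec:Dyson} sets up the Dyson series and states the assumptions on
the bath. The inchworm expansion is treated in Section \ref{sec:inchworm}, and
the integro-differential equation in Section \ref{sec:id}. Section \ref{sec:sb}
applies the results to the spin-boson model and proves their sharpness. Section
\ref{sec:summary} contains concluding remarks.

\section{Dyson series expansion for singular baths} \label{sec:Dyson}

We fix a time $t>0$, bounded Hermitian operators $H_s$ and $W_s$ on the Hilbert
space of the system, and a bounded observable $O_s$. The coupling is
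$W_s\otimes W_b$. The bath is stationary and obeys Wick's theorem with the
correlation function
\[
B(\tau)=\int_{\mathbb R}\ee^{-\ii\omega\tau}\,\mu(\dd\omega),
\]
where $\mu$ is a positive measure and $B$ is understood as a distribution. For a
spectral density $J$ and inverse temperature $\beta\in(0,\infty]$, the density
of $\mu$ is $J(|\omega|)\,[\mathbf 1_{\omega>0}+(\ee^{\beta|\omega|}-1)^{-1}]$.
Our assumptions are the following.
\begin{enumerate}
\item[(A1)] $\mu((-\infty,1])<\infty$ and
  $\int_{\omega>1}\omega^{-2}\mu(\dd\omega)<\infty$.
\item[(A2)] For some $T>t$, the restriction of $B$ to $(0,T)$ is a function, and
  $\int_0^T\tau|B(\tau)|\,\dd\tau<\infty$.
\end{enumerate}
Explicit rates will be obtained under a stronger assumption, which implies both
of these (see the proof of Lemma \ref{lem:split}).
\begin{enumerate}
\item[(A3)] $\mu=\mu_0+g(\omega)\,\dd\omega$, where $\mu_0$ is a finite signed
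  measure, $g\in C^2(\mathbb R)$ is supported in $[1,\infty)$, and
  $|g^{(j)}(\omega)|\leq C\omega^{p-j}$ for $j=0,1,2$ and some $p\in(0,1)$. We
  then write $\alpha=1-p$.
\end{enumerate}

Let $\varphi$ be either $\ee^{-|\omega|}$ or a Schwartz function with
$0\leq\varphi\leq\varphi(0)=1$. For $0<\eps\leq1$, the measure
$\mu_\eps=\varphi(\eps\omega)\mu$ is finite, and its correlation function
$B_\eps$ is bounded. We add to the Hamiltonian the usual energy shift
$E_\eps W_s^2$. Here $E_\eps$ is any real family such that
\begin{equation} \label{eq:E}
E_\eps-\int_{\omega>1}\omega^{-1}\mu_\eps(\dd\omega)
\quad\text{is bounded and converges as }\eps\to0 .
\end{equation}
The limit in \eqref{eq:E} is regarded as a parameter of the model. If $\mu$ is
finite, as in the spin-boson model of \cite{CLY}, one can take $E_\eps=0$.

A point $s$ of the unfolded Keldysh contour $[0,2t]$ has the physical time
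$u(s)=\min(s,2t-s)$. Put $\sigma(s)=-\ii$ on the forward branch $s<t$, and
$\sigma(s)=\ii$ on the backward branch $s\geq t$. The bare propagator is
\[
G^{(0)}(s',s)=\begin{cases}
\ee^{\ii(t-u(s'))H_s}\,O_s\,\ee^{-\ii(t-u(s))H_s},&\text{if }s<t\leq s',\\
\ee^{-\ii(u(s')-u(s))H_s},&\text{otherwise}.
\end{cases}
\]
An \emph{arc} is a pair of contour points $a\leq a'$. Arcs are weighted by the
finite complex measure
\begin{equation} \label{eq:nu}
\nu_\eps=\sigma(a)\sigma(a')B_\eps\bigl(u(a')-u(a)\bigr)\mathbf 1_{a<a'}
  \,\dd a\,\dd a'+\sigma(a)E_\eps\,\dd a\,\delta_a(\dd a').
\end{equation}
The energy shift, being of second order in the coupling, is thus counted as an
arc of length zero. By Wick's theorem, the full propagator is
\begin{equation} \label{eq:Dyson}
G_\eps(\Sf,\Si)=\sum_{n=0}^\infty\frac1{n!}\int
G^{(0)}(\Sf,s_{2n})W_sG^{(0)}(s_{2n},s_{2n-1})\cdots W_sG^{(0)}(s_1,\Si)
\,\dd\nu_\eps^{\otimes n},
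\end{equation}
where the $n$ arcs lie in $[\Si,\Sf]$ and $s_1\leq\dots\leq s_{2n}$ are their
ends \cite[Section 3.1]{CLY}. For an initial state $\rho_s$, the expectation of
$O_s$ at time $t$ is $\tr(\rho_sG_\eps(2t,0))$.

The series \eqref{eq:Dyson} converges absolutely for each $\eps>0$. However, if
$W_s$ is invertible, its term $n=1$ with norms taken inside the integral is at
least a constant times $\int_0^{\Sf-\Si}(\Sf-\Si-\tau)|B_\eps(\tau)|\,\dd\tau$
on the forward branch. This diverges as $\eps\to0$ when $B$ is not integrable at
the origin.

Below, constants may depend on $t$, on the system, on $\mu$, $\varphi$ and the
bound in \eqref{eq:E}. They never depend on $\eps$, on the order of a diagram,
or on the contour points. Uniform convergence means convergence in operator
norm, uniformly in the contour points.

\section{Inchworm algorithm} \label{sec:inchworm}

\subsection{The inchworm expansion without cutoff}

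We first recall the notions used in \cite{Chen,CLY}.

\begin{definition}[Linked components and inchworm properness]
Two intervals \emph{interlace} if they overlap and neither contains the other.
Two arcs are \emph{linked} if their intervals on the contour interlace. The
connected components of a set of arcs under this relation are its \emph{linked
components}. Given $\Sarr$, the set is \emph{inchworm proper} if each linked
component has an end in $[\Sarr,2t]$.
\end{definition}

For $\Si<\Sarr<\Sf$, let $\mc G(s',s)$ be $G_\eps(s',s)$ if $s'\leq\Sarr$, be
$G^{(0)}(s',s)$ if $s>\Sarr$, and be $G^{(0)}(s',\Sarr)G_\eps(\Sarr,s)$
otherwise. The inchworm term with $n$ arcs is
\begin{equation} \label{eq:In}
I_{n,\eps}(\Sf,\Sarr,\Si)=\frac1{n!}\int_{\text{inchworm proper}}
\mc G(\Sf,s_{2n})W_s\,\mc G(s_{2n},s_{2n-1})\cdots W_s\,\mc G(s_1,\Si)
\,\dd\nu_\eps^{\otimes n}.
\end{equation}
When $E_\eps=0$, this is the term $m=2n$ in \cite[Theorem 1]{CLY}, which asserts
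that $G_\eps=\sum_nI_{n,\eps}$. Our main result is as follows.

\begin{theorem} \label{thm:inchworm}
Assume {\rm(A1)} and {\rm(A2)}. As $\eps\to0$, the propagator $G_\eps$ and every
term $I_{n,\eps}$ converge uniformly to limits $G$ and $I_n$ that do not depend
on $\varphi$. For each $R\geq1$ there is a constant $C_R$ such that
\begin{equation} \label{eq:geometric}
\|I_{n,\eps}\|\leq C_RR^{-n},\qquad n\geq0,\quad 0<\eps\leq1,
\end{equation}
and
\begin{equation} \label{eq:inchworm}
G(\Sf,\Si)=\sum_{n=0}^\infty I_n(\Sf,\Sarr,\Si),\qquad
0\leq\Si<\Sarr<\Sf\leq2t .
\end{equation}
Under {\rm(A3)}, we have $\|I_{n,\eps}\|\leq(C/n^{1-p})^n$ for all $n\geq1$.
\end{theorem}

Assumption (A2) has a simple meaning. The arcs of length $\tau$ that pass over
$\Sarr$ have positions of measure $\tau$. Their total weight at short distances
is therefore $\int_0\tau|B(\tau)|\,\dd\tau$. The theorem says that this
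first-order integral controls all orders, with no smallness condition.

\subsection{Proof of Theorem \ref{thm:inchworm}}

The first step is to isolate a small singular part of $B$ that has only positive
frequencies. Write $\check f(\tau)=\int\ee^{-\ii\omega\tau}f(\omega)\,\dd\omega$.
Let $\mc D$ be the space of functions $b=\check f$ such that $f\in L^1$ is
supported in $[1,\infty)$ and $(1+|\tau|)b\in L^1$. For $b\in\mc D$ put
\[
\kappa(b)=\int_{\mathbb R}|\tau b(\tau)|\,\dd\tau,\qquad
E(b)=\int\omega^{-1}f(\omega)\,\dd\omega .
\]
The parameters $\Lambda$ and $L$ will always range over $\{1,2,4,\dots\}$.

\begin{lemma} \label{lem:split}
Under {\rm(A1)} and {\rm(A2)}, there are $b_\eps^\Lambda\in\mc D$ with the
following properties, where $r_\eps^\Lambda=B_\eps-b_\eps^\Lambda$ and
$\tilde E_\eps^\Lambda=E_\eps-E(b_\eps^\Lambda)$.
\begin{enumerate}
\item[\rm(a)] $\sup_\eps\kappa(b_\eps^\Lambda)\to0$ as $\Lambda\to\infty$.
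\item[\rm(b)] For fixed $\Lambda$, the families $\tau b_\eps^\Lambda$,
  $r_\eps^\Lambda$ and $\tilde E_\eps^\Lambda$ are bounded in $L^1(\mathbb R)$,
  $L^1(-t,t)$ and $\mathbb C$, respectively. They converge as $\eps\to0$ to
  limits independent of $\varphi$.
\item[\rm(c)] Under {\rm(A3)}, $b_\eps^\Lambda-b_\eps^{2\Lambda}$ converges in
  $L^1(\mathbb R)$ as $\eps\to0$, and
  \[
  \kappa(b_\eps^\Lambda)\leq C\Lambda^{-\alpha},\qquad
  \|r_\eps^\Lambda\|_{L^1(-t,t)}+|\tilde E_\eps^\Lambda|\leq C\Lambda^p,\qquad
  \|b_\eps^\Lambda-b_\eps^{2\Lambda}\|_1\leq
  C\Lambda^{-\alpha}\min(\Lambda,\eps^{-1}).
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc A$ be the Wiener algebra, with the dilation invariant norm
$\|f\|_{\mc A}=\|\check f\|_1$. Then $\kappa(\check f)=\|f'\|_{\mc A}$, and
$m(\eps\,\cdot)f\to m(0)f$ in $\mc A$ for $m,f\in\mc A$. If $g(0)=0$ and
$g'\in\mc A$, then $g/\omega=\int_0^1g'(x\omega)\,\dd x$ has norm at most
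$\|g'\|_{\mc A}$. If also $m$ and $\omega m'$ belong to $\mc A$, the identity
$(m(\eps\omega)g)'=m(\eps\omega)g'+\eps\omega m'(\eps\omega)\,g/\omega$ gives
\begin{equation} \label{eq:multiplier}
\|(m(\eps\,\cdot)g)'\|_{\mc A}\leq C_m\|g'\|_{\mc A},\qquad
(m(\eps\,\cdot)g)'\to m(0)g'\ \text{ in }\mc A\text{ as }\eps\to0 .
\end{equation}
Both choices of $\varphi$ satisfy $\varphi,\ \omega\varphi',\ \omega\varphi\in\mc A$.

Let $\mu^>$ be the restriction of $\mu$ to $(1,\infty)$. Choose
$\chi\in C_c^\infty(-T,T)$ equal to $1$ on $[-t-\delta,t+\delta]$ for some
$\delta>0$, and define $g_0$ by $\check g_0=\chi\check\mu^>$. Since $g_0$ is the
convolution of $\mu^>$ with a Schwartz function, it is smooth,
$\int|g_0|(1+\omega^2)^{-1}\dd\omega<\infty$, and $g_0$ and its derivatives
decrease rapidly at $-\infty$. The function $B-\check\mu^>$ is bounded, and
$B(-\tau)=\overline{B(\tau)}$. By (A2), $\tau\check g_0$ is therefore an $L^1$
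function plus a distribution supported at $0$. Hence $g_0'$ is an element of
$\mc A$ plus a polynomial, and letting $\omega\to-\infty$ shows that the
polynomial is zero. Put $g=\psi g_0$, where $\psi$ is smooth, nonnegative, zero
for $\omega\leq1$ and one for $\omega\geq2$. Then $g-g_0$ is a Schwartz
function, so $g'\in\mc A$.

We claim that the Fourier transform of $\varphi(\eps\omega)(\mu-g)$ is bounded
and converges uniformly on $[-t,t]$, to a limit independent of $\varphi$. Up to
a finite measure, $\mu-g$ equals $\mu^>-g_0$. The transform of the latter is
$-(1-\chi)F''$, where $F$ is the transform of $\omega^{-2}\mu^>$ and is bounded.
The cutoff convolves it with $P_\eps(\tau)=\eps^{-1}P(\tau/\eps)$, where
$P=\check\varphi/2\pi$. After two integrations by parts, the result is bounded
on $[-t,t]$ by
\[
C\sum_{j=0}^2\int_{|\tau|>\delta}|P_\eps^{(j)}|\,\dd\tau\leq
C\sum_{j=0}^2\delta^{-j}\int_{|\tau|>\delta/\eps}|\tau^jP^{(j)}|\,\dd\tau\to0 .
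\]
This proves the claim.

Fix $\eta\in C_c^\infty(-2,2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1,1]$,
and set
\begin{equation} \label{eq:f}
f^\Lambda=(1-\eta(\omega/\Lambda))\,g,\qquad
f_\eps^\Lambda=\varphi(\eps\omega)f^\Lambda,\qquad
b_\eps^\Lambda=\check f_\eps^\Lambda .
\end{equation}
The function $f_\eps^\Lambda$ is integrable, and it lies in $\mc A$ as the
product of $\omega\varphi(\eps\omega)$ and $f^\Lambda/\omega$. Applying
\eqref{eq:multiplier} with $m=\eta$ and then with $m=\varphi$, we obtain (a) and
the assertion on $\tau b_\eps^\Lambda$. The assertion on $r_\eps^\Lambda$
follows from the claim, because $g-f^\Lambda$ is integrable. For
$\tilde E_\eps^\Lambda$, integrate
\begin{equation} \label{eq:Phi}
\int_0^\tau(\tau-v)\ee^{-\ii\omega v}\,\dd v
=\frac{1-\ee^{-\ii\omega\tau}}{\omega^2}-\frac{\ii\tau}{\omega},
\end{equation}
with $\tau=t$, against $\varphi(\eps\omega)(\mu^>-f^\Lambda)$. The left-hand
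side converges by the claim, and the first term on the right by dominated
convergence. So the last term converges, and \eqref{eq:E} completes (b).

Under (A3), use the given $g$ in \eqref{eq:f}. The claim is then immediate. The
function $g_L=f^L-f^{2L}$ is supported in $[L,4L]$. Carlson's inequality
$\|f\|_{\mc A}\leq C\|f\|_2^{1/2}\|f'\|_2^{1/2}$ gives
\begin{equation} \label{eq:dyadic}
\|g_L\|_{\mc A}\leq CL^p,\qquad\|g_L'\|_{\mc A}\leq CL^{p-1}.
\end{equation}
Summing over $L\geq\Lambda$ shows that $g'\in\mc A$, which implies (A2), and
proves the first bound in (c). Summing over $L<\Lambda$ and using
$\int_1^{2\Lambda}|g|\omega^{-1}\dd\omega\leq C\Lambda^p$ proves the second.
Finally, $\varphi(\eps\,\cdot)g_\Lambda\to g_\Lambda$ in $\mc A$, and its norm
is at most $C\min(\|g_\Lambda\|_{\mc A},\eps^{-1}\|g_\Lambda/\omega\|_{\mc A})$.
\end{proof}

We now fix $b\in\mc D$, write $\kappa=\kappa(b)$, and view the branches as two
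copies of the physical time axis. A \emph{$b$-arc} is an arc weighted by the
first term of \eqref{eq:nu}, with $b$ in place of $B_\eps$. It is specified by a
physical interval of length $\tau$ and a branch for each end. The four choices
of branches have total absolute weight $w(\tau)=2|b(\tau)|+2|b(-\tau)|$, and
$\int_0^\infty\tau w\,\dd\tau=2\kappa$.

\begin{definition}[Clusters and types]
A \emph{cluster} is a connected component of a set of arcs under interlacing of
their \emph{physical} intervals. Its \emph{span} is the union of these
intervals. The \emph{type} $q$ of a set of arcs records the pairing and the
order of the ends on each branch separately. Its \emph{degree} $|q|$ is the
number of arcs. A type is \emph{mixed} if it has ends on both branches.
\end{definition}

We will use the following nesting property, for clusters and equally for linked
components on the contour.
\begin{enumerate}
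\item[(N)] If the span of one component contains an end of another component,
  then it contains the whole of it.
\end{enumerate}
Indeed, an interval of the first component that contains this end must contain
the whole arc, since the two do not interlace. It then contains an end of each
arc interlacing with that one, and so on.

We also need three bounds on the total absolute weight of unordered sets of $m$
$b$-arcs.
\begin{enumerate}
\item[(T1)] Single clusters whose span contains a given time weigh at most
  $(4\ee\kappa)^m$.
\item[(T2)] Single clusters modulo translation, with one distinguished arc in
  which $b$ is replaced by $d\in\mc D$, weigh at most
  $2\|d\|_1(4\ee\kappa)^{m-1}$.
\item[(T3)] Sets in which the span of each cluster contains one of $k$ given
  times weigh at most $\ee^k(4\ee\kappa)^m$.
\end{enumerate}
To see this, label the arcs and choose a spanning tree of each cluster, rooted
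at the distinguished arc or at an arc containing a given time. An arc of length
$\tau$ that interlaces with its parent, or contains a given time, has positions
of measure at most $2\tau$. Integrating from the leaves gives a factor $4\kappa$
for each such arc. The distinguished arc, whose position is fixed, gives
$2\|d\|_1$. There are $m^{m-1}\leq\ee^{m-1}m!$ rooted trees, and in (T3) at most
$(m+k)^m\leq\ee^{m+k}m!$ choices of parents. Division by $m!$ gives the bounds.

We work with formal series $x=\sum_qx(q)[q]$ indexed by types. The part of
degree $n$ is denoted by $x_n$, and $\|x_n\|=\sum_{|q|=n}|x(q)|$. Series are
multiplied by concatenating types on each branch. This product, and the
insertion of series into the gaps of a fixed set of arcs, are multilinear
operations of norm at most one.

\begin{definition}[Counterterms]
Given a series $c$, a \emph{counterterm} of type $q$, $|q|\geq1$, is an
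infinitesimal copy of $q$ at a physical time $u$, with weight $-c(q)\,\dd u$. It
may be placed wherever the branches used by $q$ are present. Let $S(\tau)$ be
the series whose coefficient at $q$ is the total weight of the configurations of
$b$-arcs and counterterms of overall type $q$, on two branches over $(0,\tau)$.
Let $\Sigma(\tau)$ be the density of single clusters of $b$-arcs with span
$(0,\tau)$, with $S$ inserted into each gap between consecutive ends. We choose
\[
c=\int_0^\infty\Sigma(\tau)\,\dd\tau .
\]
\end{definition}

Since $\Sigma_n$ involves $S$ only in degrees below $n$, this determines $c_n$
and $S_n$ recursively, as homogeneous polynomials of degree $n$ in $b$. The
integral for $c_n$ converges by (T2) once the lower degrees of $S$ are known to
be bounded, which is part of the induction in the next lemma.

\begin{lemma} \label{lem:S}
For $b,d\in\mc D$, the series $S$ and the derivative of $c$ in the direction $d$
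satisfy
\[
\sup_{\tau\geq0}\|S_n(\tau)\|\leq2(100\kappa)^n,\qquad
\|Dc_n(b)[d]\|\leq8(400\kappa)^{n-1}\|d\|_1 .
\]
More precisely, $A(z):=\sum_nz^n\sup_\tau\|S_n(\tau)\|\leq2$ whenever $z\geq0$
and $y:=4\ee\kappa z\leq1/8$.
\end{lemma}

\begin{proof}
The earliest object of a nonempty configuration is a counterterm or the first
end of a cluster. Sorting by this object and using (N), we get
\begin{equation} \label{eq:S}
S(\tau)=1+\int_0^\tau\Bigl(\int_0^{\tau-\tau'}\Sigma(v)\,\dd v-c\Bigr)S(\tau')\,\dd\tau'
=1-\int_0^\tau\Theta(\tau-\tau')S(\tau')\,\dd\tau',
\end{equation}
where $\Theta(\tau)=\int_\tau^\infty\Sigma(v)\,\dd v$. We have
$\|\Theta_n\|_{L^1}\leq\int v\|\Sigma_n(v)\|\,\dd v$, and $v$ is the measure of
the translates of a cluster that contain a fixed time. A cluster of $m$ arcs has
$2m-1$ gaps. Thus (T1) and \eqref{eq:S} give, coefficient by coefficient,
\[
\sum_nz^n\|\Theta_n\|_{L^1}\leq\sum_{m\geq1}y^mA^{2m-1},\qquad
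A\leq1+\sum_{m\geq1}(yA^2)^m .
\]
Each coefficient on the right involves only lower coefficients of $A$. For
$y\leq1/8$, induction shows that all partial sums of $A$ are at most $2$. Since
$32\ee<100$, the first bound follows.

Denote the derivative in the direction $d$ by a dot, and put
\[
U=\sum_nz^n\sup_\tau\tau^{-1}\|\dot S_n(\tau)\|,\qquad
V=\sum_nz^n\|\dot\Sigma_n\|_{L^1}.
\]
Take $y=1/32$, so that $\sum_{m\geq1}(4y)^m=1/7$. Differentiating \eqref{eq:S}
gives $U\leq2V+U/7$. In $\dot\Sigma$, the derivative falls on an arc or on a
gap. By (T2), the first case contributes at most
$2z\|d\|_1\sum_{m\geq1}y^{m-1}2^{2m-1}\leq5z\|d\|_1$. In the second case we use
(T1) and the fact that the gap lengths add up to the length of the span, which
gives at most $U/7$. Hence $V\leq5z\|d\|_1+U/7$. The same estimates show
inductively that all coefficients of $U$ and $V$ are finite, and they hold for
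the partial sums. Solving them gives $V\leq8z\|d\|_1$. As $1/z=128\ee\kappa$,
the second bound follows.
\end{proof}

The next lemma transfers this bound to the contour.

\begin{lemma} \label{lem:marks}
Take an interval on a Keldysh contour of any length, with $k$ marked points that
include its two ends and, if present, the turning point. Let $Y$ be the series
of all configurations of $b$-arcs and counterterms in this interval, recorded by
the pairing and by the order of the ends and marks along the contour. Then
$\|Y_n\|\leq2\cdot6^k(100\kappa)^n$.
\end{lemma}

\begin{proof}
Collect the clusters whose spans contain the physical time of a mark, and
suppose that they have $m$ arcs in total. Their ends and the marked times
determine fewer than $2m+k$ physical gaps. By (N), every other cluster lies in
one gap, and the gaps can be filled independently. Each gap contributes $S$, or
the part of $S$ supported on one branch. For $4\ee\kappa z=1/8$, (T3) and Lemma
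\ref{lem:S} give
\[
\sum_nz^n\|Y_n\|\leq\sum_{m\geq0}\ee^k8^{-m}2^{2m+k}=2(2\ee)^k. \qedhere
\]
\end{proof}

The individual counterterms are not bounded in terms of $\kappa$. The essential
point is that they cancel.

\begin{lemma} \label{lem:cancel}
{\rm(a)} On either branch, the type with one arc has $-c(q)=\sigma E(b)$, and
for each $n\geq2$ the coefficients $c(q)$ of the types of degree $n$ on that
branch add up to zero. {\rm(b)} If $q$ is mixed, then $c(q)=0$.
\end{lemma}

\begin{proof}
(a) Let $\bar c_n$ be the sum in question, and let $S^\pm$ be the parts of $S$
on the forward and backward branches. Substituting $z^{|q|}$ for $[q]$ in
$S^\pm(\tau)$ makes the objects independent, and yields the formal power series
\[
\exp\Bigl(-z\int_0^\tau(\tau-v)\,b(\pm v)\,\dd v-\tau\sum_{n\geq1}\bar c_nz^n\Bigr).
\]
By Lemma \ref{lem:S} its coefficients are bounded in $\tau$, and hence so are
those of its logarithm. By \eqref{eq:Phi}, the integral equals
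$\tau\sigma E(b)$ plus a bounded function. Thus $\bar c_1=-\sigma E(b)$ and
$\bar c_n=0$ for $n\geq2$.

(b) Suppose the assertion holds in degrees below $n$, and let $c_n^{\rm mix}$ be
the mixed part of $c_n$. Let $S(\tau,\tau')$ be the series of configurations on
the contour with forward branch $(-\tau,0)$ and backward branch $(-\tau',0)$.
Define $\tilde S(\tau,\tau')$ in the same way without mixed counterterms. Then
\[
\tilde S_n(\tau,\tau')=S_n(\tau,\tau')+\min(\tau,\tau')\,c_n^{\rm mix},
\]
and $S_n(\tau,\tau')$ is bounded by Lemma \ref{lem:marks}. Therefore, as
$\lambda\downarrow0$,
\begin{equation} \label{eq:Laplace}
\int_0^\infty\!\!\int_0^\infty\ee^{-\lambda(\tau+\tau')}\tilde S_n(\tau,\tau')
\,\dd\tau\,\dd\tau'=\frac{c_n^{\rm mix}}{2\lambda^3}+O(\lambda^{-2}).
\end{equation}

We compute the left-hand side in another way. There are finitely many
arrangements of degree $n$ of arc ends and counterterms along the contour. For
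each one, write $b=\check f$ on every arc, and integrate over the lengths of the
contour gaps, with the turning point as an additional division. A gap gives the
factor $(\lambda\pm\ii\Omega)^{-1}$, where $\Omega$ is the sum of the
frequencies of the arcs that cover it on the contour. Since $f$ is supported in
$[1,\infty)$, this factor has modulus at most one for a covered gap.

The arrangements with no arc joining the branches add up to the product of the
Laplace transforms of $S^+$ and $S^-$. Each of these is $O(\lambda^{-1})$ in
every degree. In any other arrangement, take the maximal contour interval that
contains the turning point and is covered by arcs. All its gaps are covered and
$f\in L^1$, so it contributes $O(1)$. What precedes and follows it are arbitrary
configurations on a single branch, which add up to the same two Laplace
transforms. Hence \eqref{eq:Laplace} is $O(\lambda^{-2})$, and
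$c_n^{\rm mix}=0$.
\end{proof}

We return to the full model. Expand every $G^{(0)}$ in \eqref{eq:Dyson} in
powers of $H_s$, and represent each factor $H_s$ by a \emph{dot} of weight
$\sigma(s)\,\dd s$. The \emph{shape} $\gamma$ of a configuration in $[\Si,\Sf]$
records the pairing and the contour order of the arc ends, the dots, the point
$\Sarr$ if one is given, and the point $t$ if $\Si<t\leq\Sf$. If $\gamma$ has
$n(\gamma)$ arcs and $k(\gamma)$ dots, the ordered product $X(\gamma)$ of the
operators $W_s$, $H_s$ and $O_s$ satisfies
\begin{equation} \label{eq:X}
\|X(\gamma)\|\leq\max(1,\|O_s\|)\,\|W_s\|^{2n(\gamma)}h^{k(\gamma)},
\qquad h=\max(1,\|H_s\|).
\end{equation}
Let $Z^0_\eps(\gamma)$ be the total weight of the configurations of
$\nu_\eps$-arcs and dots with shape $\gamma$. Then
$G_\eps=\sum_\gamma X(\gamma)Z_\eps^0(\gamma)$. Define $Z_\eps(\gamma)$ by
allowing also the counterterms of degree at least two for $b=b_\eps^\Lambda$,
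whose arcs are included in the shape. For $z\geq1$ put
$\|Z\|_z=\sum_\gamma z^{n(\gamma)}h^{k(\gamma)}|Z(\gamma)|$.

A \emph{closed block} of a shape is a set of consecutive arc ends, with no dot,
$\Sarr$ or $t$ between them, that are paired among themselves. It is a union of
linked components. We call a function of shapes \emph{$n$-invariant} if changing
the pairing inside a closed block of at most $n$ arcs does not change its value,
and \emph{invariant} if this holds for every $n$.

\begin{lemma} \label{lem:Z}
Let $z\geq1$, and choose $\Lambda$ with
$z\sup_\eps\kappa(b_\eps^\Lambda)\leq1/800$. Then
\begin{equation} \label{eq:Z}
\|Z_\eps\|_z\leq C\exp\Bigl(72\,tz\bigl(\|r_\eps^\Lambda\|_{L^1(-t,t)}
+|\tilde E_\eps^\Lambda|\bigr)\Bigr),
\end{equation}
with $C$ independent of $z$ and $\Lambda$. As $\eps\to0$, $Z_\eps$ converges in
this norm, uniformly in the contour points, to a limit independent of $\varphi$.
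If $F$ is invariant and $\|F(\gamma)\|\leq Cz^{n(\gamma)}h^{k(\gamma)}$, then
$\sum_\gamma FZ_\eps^0=\sum_\gamma FZ_\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cancel}, $\nu_\eps$ is the sum of the weight of the $b$-arcs,
the weight of the counterterms of degree one, and a measure $\rho$. The latter
is given by \eqref{eq:nu} with $r_\eps^\Lambda$ and $\tilde E_\eps^\Lambda$ in
place of $B_\eps$ and $E_\eps$. Its total variation satisfies
$\|\rho\|\leq2t(\|r_\eps^\Lambda\|_{L^1(-t,t)}+|\tilde E_\eps^\Lambda|)$.

Consider the part of $Z_\eps$ with $k$ dots, $l$ arcs of $\rho$, and degree $j$
in $b$. Treat the dots and the ends of the $\rho$-arcs as marks, apply Lemma
\ref{lem:marks}, and then integrate over these marks. The $\ell^1$ norm of this
part is at most
\begin{equation} \label{eq:part}
2\cdot6^{4+k+2l}\,(100\kappa)^j\,\frac{(2t)^k}{k!}\,\frac{\|\rho\|^l}{l!}.
\end{equation}
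Multiplying by $z^{j+l}h^k$ and summing gives \eqref{eq:Z}.

Each part is a homogeneous polynomial in $(b,\rho)$, and \eqref{eq:part} holds
for all $b\in\mc D$ and all $\rho$ of the above form. By polarization, the part
is Lipschitz on bounded sets for the norms $\kappa(b)$ and $\|\rho\|$, with a
constant independent of the contour points. By Lemma \ref{lem:split}(b), it
converges uniformly to a limit independent of $\varphi$. Since \eqref{eq:part}
provides a summable majorant, the same is true of $Z_\eps$.

Finally, consider the configurations that contain a counterterm of degree at
least two. Fix the position, branch and degree of the first such counterterm,
fix all other objects, and sum over its type. The value of $F$ stays the same,
so the sum is zero by Lemma \ref{lem:cancel}(a). This proves the last identity
for each fixed number of arcs and dots, and both sides converge absolutely.
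\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inchworm}]
Let $N(\gamma)$ be the number of arcs in those linked components of $\gamma$
that have an end beyond $\Sarr$. These components form an inchworm proper set.
By (N), each remaining component lies before $\Sarr$, in a single gap of this
set. For fixed $\eps$ we may sum over the contents of the gaps, which produces
the factors $\mc G$ in \eqref{eq:In}. This is the resummation of \cite{CLY}, and
it gives
\[
I_{n,\eps}=\sum_\gamma\mathbf 1_{N(\gamma)=n}X(\gamma)Z_\eps^0(\gamma),
\qquad G_\eps=\sum_nI_{n,\eps}.
\]
A closed block lies on one side of $\Sarr$, so either all or none of its arcs
are counted by $N$. Hence $N$ and $X$ are invariant. Apply Lemma \ref{lem:Z}
with $z=R\max(1,\|W_s\|^2)$, which is possible by Lemma \ref{lem:split}(a). We
may replace $Z_\eps^0$ by $Z_\eps$, and the convergence of $G_\eps$ and
$I_{n,\eps}$ follows. Since $N(\gamma)\leq n(\gamma)$, \eqref{eq:X} gives
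\[
\sum_nR^n\|I_{n,\eps}\|\leq C\|Z_\eps\|_z\leq C_R .
\]
This proves \eqref{eq:geometric}, and \eqref{eq:inchworm} follows by dominated
convergence.

Under (A3), Lemma \ref{lem:split}(c) allows us to take $\Lambda$ comparable to
$z^{1/\alpha}$. Then $z\Lambda^p\leq Cz^{1/\alpha}$, so
$C_R\leq\exp(CR^{1/\alpha})$ by \eqref{eq:Z}. The choice $R=n^\alpha$ in
\eqref{eq:geometric} completes the proof.
\end{proof}

\section{Integro-differential equations} \label{sec:id}

We write the equation of \cite[Theorem 2]{CLY} in integrated form, which
incorporates its initial and jump conditions. Let $\hat O(s',s)$ be $O_s$ if
$s<t\leq s'$ and $\Id$ otherwise. For a bounded measurable operator function
$F$, put
\begin{align*}
K_0[F](\Sf,\Si)&=\hat O(\Sf,\Si)+\int_{\Si}^{\Sf}\hat O(\Sf,s)\sigma(s)H_sF(s,\Si)\,\dd s,\\
K_{m,\eps}[F](\Sf,\Si)&=\frac1{m!}\int_{\text{linked}}\hat O(\Sf,s_{2m})
W_sF(s_{2m},s_{2m-1})\cdots W_sF(s_1,\Si)\,\dd\nu_\eps^{\otimes m},
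\end{align*}
where the $m\geq1$ arcs form one linked component. The equation and its
truncation at $n$ arcs are
\begin{equation} \label{eq:id}
G_\eps=K_0[G_\eps]+\sum_{m=1}^\infty K_{m,\eps}[G_\eps],\qquad
G_\eps^{[n]}=K_0[G_\eps^{[n]}]+\sum_{m=1}^nK_{m,\eps}[G_\eps^{[n]}].
\end{equation}
The truncation corresponds to $M=2n-1$ in \cite{CLY}. For fixed $\eps$, the
first equation follows from (N) by sorting configurations according to their
last dot or arc end. The term $K_{m,\eps}[G_\eps]$ collects those whose last
object belongs to a linked component with $m$ arcs. The same sorting shows that
the second equation is solved by
\begin{equation} \label{eq:Gn}
G_\eps^{[n]}=\sum_{\gamma\in\Gamma_n}X(\gamma)Z_\eps^0(\gamma),
\end{equation}
where $\Gamma_n$ consists of the shapes whose linked components all have at most
$n$ arcs. By Gr\"onwall's inequality in $\Sf$, this is the only bounded
solution.

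\begin{theorem} \label{thm:id}
{\rm(a)} Assume {\rm(A1)} and {\rm(A2)}. There are operators $D_{m,\eps}(s)$,
which are functions of $W_s$ and are constant on each branch, such that
$\sum_{m\geq1}D_{m,\eps}=0$ and the terms
\[
\tilde K_{m,\eps}(\Sf,\Si)=K_{m,\eps}[G_\eps](\Sf,\Si)
-\int_{\Si}^{\Sf}\hat O(\Sf,s)D_{m,\eps}(s)G_\eps(s,\Si)\,\dd s
\]
converge uniformly to limits $\tilde K_m$. Moreover,
$\|\tilde K_{m,\eps}\|\leq C2^{-m}$ and $G=K_0[G]+\sum_{m\geq1}\tilde K_m$.

{\rm(b)} Assume {\rm(A3)}, and let $n$ satisfy $p<n/(n+1)$. Then $G_\eps^{[n]}$,
the sum $\sum_{m=1}^nK_{m,\eps}[G_\eps]$, and each $K_{m,\eps}[G_\eps]$ with
$m>n$ converge uniformly as $\eps\to0$. For all $0<\eps\leq1$,
\begin{equation} \label{eq:truncation}
\|G_\eps^{[n]}-G_\eps\|+\sum_{m>n}\|K_{m,\eps}[G_\eps]\|\leq(C/n^{1-p})^n .
\end{equation}
\end{theorem}

The condition in (b) means $n\geq n_0:=\lfloor1/\alpha\rfloor$. Thus the
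original equation passes to the limit unchanged, provided that its first $n_0$
orders are kept together. The reason is that counterterms of higher degree stay
finite.

\begin{lemma} \label{lem:c}
Under {\rm(A3)}, for $m\geq2$,
\begin{equation} \label{eq:c}
\|c_m(b_\eps^\Lambda)\|\leq C^m\sum_{L\geq\Lambda}L^{-m\alpha}\min(L,\eps^{-1}).
\end{equation}
If $m>n_0$, then $c_m(b_\eps^\Lambda)$ converges as $\eps\to0$, and its norm is
at most $C^m\Lambda^{1-m\alpha}$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:split}(c) and \ref{lem:S} show that $c_m(b_\eps^L)\to0$ as
$L\to\infty$ for fixed $\eps$, and that
\[
\|c_m(b_\eps^L)-c_m(b_\eps^{2L})\|\leq
8(CL^{-\alpha})^{m-1}\|b_\eps^L-b_\eps^{2L}\|_1 .
\]
Telescoping gives \eqref{eq:c}. Each difference is the integral of $Dc_m(b)[d]$
along a segment, with $d=b_\eps^L-b_\eps^{2L}$. By Lemma \ref{lem:S} and
polarization, this polynomial is Lipschitz on bounded sets for the norms
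$\kappa(b)$ and $\|d\|_1$. Each difference therefore converges as $\eps\to0$.
For $m>n_0$ we have $m\alpha>1$, so $C^mL^{1-m\alpha}$ is a summable majorant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
Let $F_m(\gamma)$ be $X(\gamma)$ if the last dot or arc end of $\gamma$ belongs
to a linked component with $m$ arcs, and zero otherwise. Then
$K_{m,\eps}[G_\eps]=\sum_\gamma F_mZ_\eps^0$.

(a) Take $z=2\max(1,\|W_s\|^2)$ and $\Lambda$ as in Lemma \ref{lem:Z}. Let
$D_{m,\eps}(s)$ be the sum of $c(q)W_s^{2|q|}$ over the types $q$ on the branch
of $s$ such that $|q|\geq2$ and the last end of $q$ along the contour belongs to
a linked component with $m$ arcs. The sum over all $m$ and $q$ converges
absolutely by Lemma \ref{lem:S}, and it vanishes by Lemma \ref{lem:cancel}(a).

In $\sum_\gamma F_mZ_\eps$, a counterterm of degree at least two that is not the
last object cancels, as in the proof of Lemma \ref{lem:Z}. The remaining
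configurations have no such counterterm, or exactly one in the last position.
They give the two terms of $\tilde K_{m,\eps}$. Hence
$\tilde K_{m,\eps}=\sum_\gamma F_mZ_\eps$. Since $F_m(\gamma)=0$ for
$n(\gamma)<m$, Lemma \ref{lem:Z} gives the bound and the convergence, and we can
let $\eps\to0$ in $G_\eps=K_0[G_\eps]+\sum_m\tilde K_{m,\eps}$.

(b) Let $z=R\max(1,\|W_s\|^2)$ with $R\geq1$, and take $\Lambda$ between
$C_1z^{1/\alpha}$ and $2C_1z^{1/\alpha}$ for a sufficiently large constant
$C_1$. By Lemma \ref{lem:c}, $\sum_{m>n_0}z^m\|c_m\|\leq\Lambda$, and the
sequence $(c_m)_{m>n_0}$ converges in this weighted norm as $\eps\to0$.

Define $Z_\eps^\flat$ like $Z_\eps$, but keep only the counterterms of degree at
most $n_0$. Equivalently, add to $Z_\eps$ point objects of weight
$+c(q)\,\dd u$ for $|q|>n_0$. Treating these as further marks in the proof of
Lemma \ref{lem:Z} multiplies the bound by at most $\ee^{6t\Lambda}$. Thus
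$Z_\eps^\flat$ converges in $\|\cdot\|_z$, uniformly in the contour points, and
\[
\|Z_\eps^\flat\|_z\leq\exp(CR^{1/\alpha}).
\]
The cancellation argument now gives $\sum FZ_\eps^0=\sum FZ_\eps^\flat$ for
$n_0$-invariant $F$. For $n\geq n_0$, the functions $X$,
$\mathbf 1_{\Gamma_n}X$, $\sum_{m\leq n}F_m$, and $F_m$ with $m>n$ are all
$n_0$-invariant. This proves the convergence statements. Only shapes with more
than $n$ arcs contribute to the left-hand side of \eqref{eq:truncation}, so it
is at most $CR^{-n}\exp(CR^{1/\alpha})$. We take $R=n^\alpha$.
\end{proof}

\section{Spin-boson model} \label{sec:sb}

In the spin-boson model, $H_s$ is a Hermitian $2\times2$ matrix and
$W_s=\hat\sigma_z$. Since $W_s^2=\Id$, the energy shift has no effect on
expectation values. The sub-Ohmic density $J(\omega)=\xi\omega^p$, with $\xi>0$
and $0<p<1$, satisfies (A3) at every temperature, with
$g=\xi\psi(\omega)\omega^p$. By Theorems \ref{thm:inchworm} and \ref{thm:id}, a
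truncation error $\delta$ is reached with
$O(\log(1/\delta)/\log\log(1/\delta))$ arcs, however large the cutoff frequency
is. The case $H_s=0$ suffices to show that our conditions are sharp.

\begin{theorem} \label{thm:sharp}
{\rm(a)} Suppose that $\mu$ is finite on each half-line $(-\infty,\omega_0]$
and has, for large $\omega$, a positive $C^2$ density $J$ with
$|J^{(j)}|\leq CJ/\omega^j$ for $j=1,2$. If
$\int^\infty J\omega^{-2}\,\dd\omega<\infty$, then {\rm(A1)} and {\rm(A2)} hold.
Otherwise, for $H_s=0$ and $W_s=\hat\sigma_z$, no choice of real $E_\eps$ makes
$G_\eps$ converge uniformly.

{\rm(b)} Let $H_s=0$, $W_s=\hat\sigma_z$ and $t>3/2$. There is a bath at zero
temperature that satisfies {\rm(A1)} and for which
$\|I_{1,\eps}(3/2,1,0)\|\to\infty$.

{\rm(c)} Let $H_s=0$, $W_s=\hat\sigma_z$ and $J(\omega)=\xi\omega^p$. If
$n\geq1$ and $n/(n+1)\leq p<1$, then $G_\eps^{[n]}$ does not converge uniformly
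along any sequence $\eps\to0$.
\end{theorem}

\begin{proof}
For $H_s=0$ and $W_s=\hat\sigma_z$, all operators on the forward branch are
scalars, and \eqref{eq:Dyson} gives
\begin{equation} \label{eq:dephasing}
G_\eps(\tau,0)=\exp\Bigl(-\int_0^\tau(\tau-v)B_\eps(v)\,\dd v-\ii E_\eps\tau\Bigr),
\qquad0\leq\tau<t .
\end{equation}

(a) Write $\mu$ as a finite measure plus $g=\psi(\omega/\omega_0)J$, with
$\omega_0$ large. The bound on $J'$ makes the values of $J$ on $[L,4L]$
comparable. As in \eqref{eq:dyadic}, $\|g_L'\|_{\mc A}\leq CJ(L)/L$ for large
$L$. If the integral is finite, this is summable, so $g'\in\mc A$ and (A2)
follows.

Suppose that the integral is infinite. As $J$ grows at most polynomially,
$\mu_\eps$ is still finite. By \eqref{eq:Phi} and \eqref{eq:dephasing},
\[
\frac1\delta\int_0^\delta-\log|G_\eps(\tau,0)|\,\dd\tau
=\int\Bigl(1-\frac{\sin\omega\delta}{\omega\delta}\Bigr)
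\frac{\mu_\eps(\dd\omega)}{\omega^2}\to\infty
\]
for every $\delta\in(0,t)$. A uniform limit would be continuous, equal to $1$ at
$\tau=0$, and have a zero in each $[0,\delta]$, which is impossible.

(b) Take $\omega_k=2\pi3^k$, $\mu=\sum_{k\geq0}\omega_k^{3/2}\delta_{\omega_k}$
and $E_\eps=\int\omega^{-1}\dd\mu_\eps$. Put $\varphi_k=\varphi(\eps\omega_k)$
and $Q=\sum_k\omega_k^{-1/2}<\infty$. Then (A1) holds, and
\[
G_\eps(\tau,0)=\ee^{-\Phi_\eps(\tau)}
=\sum_{\Omega\in2\pi\mathbb N_0}\pi_\Omega\ee^{-\ii\Omega\tau},\qquad
\Phi_\eps(\tau)=\sum_k\varphi_k\omega_k^{-1/2}(1-\ee^{-\ii\omega_k\tau}).
\]
This function converges uniformly as $\eps\to0$. Its coefficients are
nonnegative, with $\pi_0\geq\ee^{-Q}$ and
$\pi_{\omega_k}\geq\ee^{-Q}\varphi_k\omega_k^{-1/2}$.

The arcs lying in $[1,3/2]$ contribute $-\Phi_\eps(1/2)G_\eps(1,0)$ to
$I_{1,\eps}$, which is bounded by $2Q$. Since
$\int_1^{3/2}\ee^{-\ii\omega_ka'}\dd a'=-2\ii/\omega_k$, the arcs passing over
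$\Sarr=1$ contribute
\[
-\int_0^1\!\!\int_1^{3/2}B_\eps(a'-a)\,G_\eps(1-a,0)\,G_\eps(a,0)\,\dd a'\,\dd a
=2\ii\sum_k\varphi_k\omega_k^{1/2}\sum_\Omega\pi_\Omega\pi_{\Omega+\omega_k}.
\]
The modulus of this sum is at least $2\ee^{-2Q}\sum_k\varphi_k^2$, which tends
to infinity.

(c) Fix a large $\Lambda$. Let $\theta_\eps$ be the sum of $c(q)$ over the
forward types with $|q|\geq2$ whose linked components have at most $n$ arcs.
Counterterms are closed blocks and can be inserted independently, so
\eqref{eq:Gn} gives, on the interval $[0,\tau]$ with $\tau<t$,
\begin{equation} \label{eq:factor}
\sum_{\gamma\in\Gamma_n}X(\gamma)Z_\eps(\gamma)
=\ee^{-\theta_\eps\tau}G_\eps^{[n]}(\tau,0).
\end{equation}
By Lemma \ref{lem:Z}, this continuous function converges uniformly. We show that
$|\theta_\eps|\to\infty$.

By Lemma \ref{lem:cancel}(a), the degrees $2,\dots,n$ contribute zero to
$\theta_\eps$, and the degree $n+1$ contributes $-\sum c(q)$, the sum being over
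the types that consist of one linked component. Such a type is a single cluster
with empty gaps. Integrating over its $2n+1$ gaps, we find
\[
c(q)=\ii\int\frac{f_\eps^\Lambda(\omega_1)\cdots f_\eps^\Lambda(\omega_{n+1})}
{\Omega_1\cdots\Omega_{2n+1}}\,\dd\omega_1\cdots\dd\omega_{n+1},
\]
where $\Omega_j$ is the total frequency over the $j$th gap. The integrand is
nonnegative. Put $\zeta=1-(n+1)\alpha\geq0$. For $2\Lambda\leq L\leq\delta/\eps$,
with $\delta$ so small that $\varphi\geq1/2$ on $[0,2\delta]$, the cube
$[L,2L]^{n+1}$ contributes at least a constant times $L^\zeta$. The contribution
of degree $n+1$ is therefore at least of order $\eps^{-\zeta}$ if $\zeta>0$, and
$\log(1/\eps)$ if $\zeta=0$. By \eqref{eq:c}, all higher degrees together
contribute at most $C\sum_LL^{-(n+2)\alpha}\min(L,\eps^{-1})$, which is of
smaller order. Hence $|\theta_\eps|\to\infty$.

At $\tau_\eps=1/|\theta_\eps|\to0$, \eqref{eq:factor} gives
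$G_\eps^{[n]}(\tau_\eps,0)=\ee^{\theta_\eps/|\theta_\eps|}(1+o(1))$, which stays
away from $1$. Since $G_\eps^{[n]}(\tau,0)$ is continuous and equals $1$ at
$\tau=0$, it cannot converge uniformly.
\end{proof}

\begin{remark}
In (c) the divergent factor is a scalar only because $\hat\sigma_z^2=\Id$. For
$H_s=0$, $W_s=|1\rangle\langle1|$ and $O_s=|2\rangle\langle1|$, we have
$W_sO_s=0$ and $O_sW_s=O_s$. Then $G_\eps^{[n]}(2t,0)$ is $O_s$ times the same
scalar forward propagator, so the factor $\ee^{\theta_\eps t}$ appears in the
coherence between the two levels.
\end{remark}

\section{Summary} \label{sec:summary}

For bounded systems in a thermal harmonic bath, absolute convergence of the
Dyson series can be replaced in the theorems of \cite{CLY} by local
integrability of $\tau B(\tau)$. For spectral densities that are regular at
infinity, the inchworm expansion then holds exactly as long as the cutoff can be
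removed from the dynamics. This equivalence is false for general spectral
measures. For power laws, the least truncation order that is guaranteed to
survive the removal of the cutoff is $\lfloor1/(1-p)\rfloor$ arcs.

Several questions remain open. We have no necessary and sufficient condition for
irregular spectral measures. Our proof needs $H_s$ to be bounded, which the
conditional theorems of \cite{CLY} do not, and the cancellation of the
counterterms relies on a single coupling operator and bosonic statistics.
Finally, our estimates concern truncation at a fixed final time. They do not
control the variance of a Monte Carlo evaluation of the singular integrals.

\end{document}
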